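\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Chaos in Nicholson's blowflies equation and in its traveling waves: the delay threshold $\tau\sim\ln p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that Nicholson's blowflies equation and its diffusive version can be chaotic, and we find, for large birth rates $p$, the asymptotically sharp delay $\tau$ at which chaos begins. For every $\tau\geq(1+\eta)\ln p$, a suitable choice of the speed produces a semi-wavefront whose oscillations follow any prescribed binary sequence without adjacent ones. In particular, a continuum of semi-wavefronts have tails of positive topological entropy. The equation without diffusion has positive entropy and infinitely many periodic orbits when $\tau/\ln p$ is a fixed non-integer number greater than one. In contrast, if $\tau\leq(1-\eta)\ln p$, then all positive solutions and all semi-wavefronts obey the Poincar\'e--Bendixson alternative, even when they leave the region of monotone feedback. The proofs concern the original birth function $pue^{-u}$ and do not use a computer.
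\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

After scaling, the model proposed by Gurney, Blythe and Nisbet \cite{GBN} for the oscillations of Nicholson's laboratory populations of blowflies reads
\begin{equation}\label{NB}
u'(t)=-u(t)+pu(t-\tau)e^{-u(t-\tau)},\qquad u\geq0.
\end{equation}
For $p>1$, its equilibria are $0$ and $\ln p$. When the individuals are allowed to move, it becomes
\begin{equation}\label{NBD}
\partial_tu(t,x)=\partial_{xx}u(t,x)-u(t,x)+pu(t-\tau,x)e^{-u(t-\tau,x)},\qquad x\in\R.
\end{equation}
Invasions are described by the semi-wavefronts of (\ref{NBD}), that is, by the positive bounded solutions $\phi(x+ct)$, $c>0$, with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$. They exist exactly for the speeds $c\geq c_*(\tau,p)$ \cite{TAT}, and each of them is determined by its speed up to translation \cite{AGT}.

Much work has been devoted to the possible shapes of $\phi$. The profile can be monotone \cite{GT,SZ}. It can oscillate slowly around $\ln p$, and it can be asymptotically periodic \cite{TTT}. Chladn\'a, Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk \cite{CH} added to this list the profiles which are neither monotone nor oscillating. All these waves leave a regular regime behind them. To our knowledge, no semi-wavefront of (\ref{NBD}) has been shown to do otherwise.

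This question is tied to an older one. Equation (\ref{NB}) is a standard numerical example of chaos caused by delay, but the recent papers \cite{BKS,BGV} record that a proof of chaos for it is missing. Chaos has been proved for specially designed nonlinearities, such as step functions and their smoothings, see \cite{HM,HW,LW} and the survey \cite{W}. For the Mackey--Glass equation, a transverse homoclinic orbit was computed numerically in \cite{HLM}. For monotone feedback, chaos is excluded by the theorem of Mallet-Paret and Sell \cite{MPS}.

In this paper we answer both questions and show that they have the same threshold. To state the results, we need some terminology. A finite or infinite sequence $\sigma=(\sigma_n)$ of zeros and ones is \emph{admissible} if it has no two adjacent ones.

\begin{definition}\label{D1}
A function $u$ \emph{follows} $\sigma$ with the step $T$ and the width $w\in(0,T]$ if there are points $t_n$ such that $|t_{n+1}-t_n-T|\leq w/100$ and, on the whole interval $[t_n-w,t_n+w]$,
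$$
u\leq1\ \mbox{ if }\sigma_n=0,\qquad u\geq p^{1/4}\ \mbox{ if }\sigma_n=1.
$$
\end{definition}

We denote by $\omega(u)$ the set of locally uniform limits of the translates $u(\cdot+t)$ as $t\to+\infty$. The entropy of a compact translation invariant set of functions is the topological entropy of the translation flow on it. We identify the global attractor of (\ref{NB}) with the set of its non-negative solutions which are defined and bounded on $\R$.

\begin{thm}\label{T1}
For each $\eta>0$ there is $p_0$ such that the following holds for all $p\geq p_0$ and all $\tau\geq(1+\eta)\ln p$. For every admissible sequence $\sigma=(\sigma_n)_{n\geq0}$, equation (\ref{NBD}) has a semi-wavefront whose profile $\phi$ follows $\sigma$. The speeds $c(\sigma)$ of these waves are pairwise distinct and, uniformly in $\tau$ and $\sigma$,
$$
c(\sigma)=\frac{(3+o(1))\ln p}{\sqrt{(\tau-\ln p)(\tau+2\ln p)}},\qquad p\to+\infty.
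$$
For a continuum of these speeds, $\omega(\phi)$ has positive entropy.
\end{thm}

Thus one and the same equation has uncountably many waves which are not convergent, asymptotically periodic or asymptotically almost periodic. Each of them is generated by an explicit monotone initial function, see Remark \ref{R1}. Our second result concerns the equation without diffusion.

\begin{thm}\label{T2}
For each integer $N\geq1$ and each $\eta\in(0,1/2)$ there is $p_0$ such that the following holds whenever $p\geq p_0$ and
$$
N+\eta\leq\tau/\ln p\leq N+1-\eta.
$$
Every admissible sequence $(\sigma_n)_{n\in\mathbb Z}$ is followed, with the step $T=2\tau+\ln p$, by a positive bounded solution of (\ref{NB}) defined on $\R$. This solution can be chosen periodic if the sequence is periodic. Equation (\ref{NB}) has infinitely many periodic orbits, and the entropy of its global attractor is at least $2/(5T)$.
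\end{thm}

The threshold $\ln p$ cannot be lowered in either theorem:

\begin{thm}\label{T3}
For each $\eta\in(0,1)$ there is $p_0$ such that the following holds whenever $p\geq p_0$ and $0<\tau\leq(1-\eta)\ln p$. Let $u$ be a positive solution of (\ref{NB}) or the profile of a semi-wavefront of (\ref{NBD}). Then either $\omega(u)$ is a single periodic orbit, or each element of $\omega(u)$ converges to $\ln p$ at $\pm\infty$. In particular, $\omega(u)$ and the global attractor of (\ref{NB}) have zero entropy.
\end{thm}

The mechanism is as follows. Reproduction practically stops while $u\gg\ln p$, so a long outbreak erases almost all memory of the past. However, an outbreak consists of humps separated by narrow notches. A notch with the minimal value $m$ produces, one delay later, a burst of size about $pe^{-m}$. This burst determines the minimal value $m'$ of the notch in the next outbreak. We show that $m'$ grows like $e^m$ when $m$ is of order $\ln\ln p$, and falls like $e^{-m}$ when $m$ is of order $\ln p$. These two branches give the symbols $1$ and $0$. If $\tau\leq(1-\eta)\ln p$, a single hump lasts longer than the delay, and no information survives it.

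The use of a flat part of the nonlinearity to erase the memory goes back to the work on step-like feedback \cite{HM,HW}. Our degree argument is a version of the method of covering relations \cite{ZG}. The new ingredients are the two branches just described and the estimates which produce them for the function $pue^{-u}$.

We do not estimate $p_0$, and we do not claim that the chaotic set in Theorem \ref{T2} is attracting or hyperbolic. That theorem also leaves open the values of $\tau/\ln p$ near the integers, and its $p_0$ depends on $N$. Theorem \ref{T1} has no such restrictions on the delay.

The three theorems are proved in Subsections \ref{S22}, \ref{S24} and \ref{S25}. The Appendix contains the quoted results, the entropy estimate and one integral estimate.

\section{Existence and non-existence of chaotic oscillations}

Throughout, $p$ is sufficiently large and
$$
\kappa=\ln p,\qquad\lambda=\ln\kappa,\qquad\Delta=3\lambda,\qquad\psi(x)=xe^{-x}.
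$$
The constants $C$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $\eta$ (and on $N$ in Subsections \ref{S23} and \ref{S24}). For $x\geq2$, the symbol $x^{O(1)}$ denotes a quantity lying in $[x^{-C},x^C]$.

Given $c>0$, define $\nu>1$ by $c=\sqrt\nu-1/\sqrt\nu$ and set $h=(1-1/\nu)\tau$. Then $\phi(x+ct)$ solves (\ref{NBD}) if and only if $u(t)=\phi(\sqrt\nu\,t)$ solves
\begin{equation}\label{pe}
\nu^{-1}u''(t)-(1-\nu^{-1})u'(t)-u(t)+p\psi(u(t-h))=0.
\end{equation}
For bounded functions, (\ref{pe}) is equivalent to $u=\cL\psi(u)$, where
$$
(\cL g)(t)=\frac{p\nu}{\nu+1}\int_\R k(t-h-s)g(s)\,ds,\qquad k(t)=\min\{e^{-t},e^{\nu t}\}.
$$
Note that $k(t+s)\leq e^{\nu|s|}k(t)$ and that, for $0\leq z<\nu$,
$$
\cL e^{z\cdot}=q(z)e^{z\cdot},\qquad q(z):=\frac{pe^{-zh}}{(1+z)(1-z/\nu)}.
$$
Each positive bounded solution satisfies $u\leq p$, $|u'|\leq p$ and $-u\leq u'\leq\nu u$. In particular, $e^tu(t)$ is non-decreasing.

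We write $u_E=\cL(1_E\psi(u))$ for the contribution of an interval $E$ to $u$. The function $e^tu_E(t)$ is constant for $t\geq h+\sup E$, and
\begin{equation}\label{uE}
u_E(t)\leq p\min\{1,e^{\nu(t-h-\inf E)}\}\sup_E\psi(u),\qquad t\in\R.
\end{equation}
Finally, suppose that $u(s)=m\geq1$, and that on $[s-1/m,s]$ the function $e^tu(t)$ is non-decreasing and $u\geq1$. Then $u\leq m+2$ on this interval, so that
\begin{equation}\label{low}
\int_{s-1/m}^s\psi(u(t))\,dt\geq e^{-m-2}.
\end{equation}

\subsection{On one oscillation of the wave profile}\label{S21}

Let $\tau\geq(1+\eta)\kappa$. We parametrize the speed by a number $F\in[1,\sqrt\lambda]$, setting
\begin{equation}\label{par}
D=\kappa+\lambda-\ln F,\qquad\nu=\frac{\tau+\kappa+D}{\tau-D},\qquad a=\Bigl(1+\frac1\nu\Bigr)D.
\end{equation}
Then
$$
1<\nu\leq\nu_0:=1+4/\eta,\qquad h=a+\kappa/\nu,\qquad0\leq D-\kappa\leq\lambda,\qquad F=\kappa pe^{-D}.
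$$
In particular, $h\asymp\kappa$, however large $\tau$ is. Put
$$
T=h+a+\kappa,\qquad\beta=1/(2\nu_0),\qquad m_-=(1+\beta)\kappa.
$$

\begin{definition}
Let $u$ be a positive bounded solution of (\ref{pe}). Given $d\in\R$, set $I=[d-\Delta-h,d-\Delta]$ and $b=d-\kappa-D/\nu$. We call $d$ a \emph{base point} if
\begin{equation}\label{base}
\kappa^3/2\leq u(d-\Delta)\leq2\kappa^3,\qquad u(t)\geq\min\{\kappa^2,e^{|t-b|}\},\quad t\in I.
\end{equation}
The \emph{level} of $d$ is $m=\min_Iu$, and its \emph{successor} is
$$
d'=d+T-\Delta+\ln u(d+T-\Delta).
$$
\end{definition}

Thus a base point marks the end of an outbreak which can have a notch only near $b$.

\begin{lem}\label{L1}
There are constants $C$, $M\geq2$ and $F_0\geq1$, depending only on $\eta$, with the following property. Let $F\in[F_0,\sqrt\lambda]$ and let $d$ be a base point of level $m\in[M,2\lambda]\cup[m_-,+\infty)$. Then $d'$ is a base point, $|d'-d-T|\leq C$, and the level $m'$ of $d'$ satisfies
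\begin{itemize}
\item[(i)] $F/C\leq m'\leq CF$ if $m\geq3\kappa$;
\item[(ii)] $m'\geq\kappa^2$ if $m=m_-$;
\item[(iii)] $m^{-C}e^m\leq m'\leq m^Ce^m$ if $m\leq2\lambda$.
\end{itemize}
Moreover, for $|t-d-\kappa/\nu|\leq\kappa/(2\nu)$ we have $u(t)\leq1$ if $m\geq m_-$, and $u(t)\geq p^{1/4}$ if $m\leq2\lambda$.
\end{lem}

\begin{proof}
We may assume that $d=0$. The constants below do not depend on $M$ and $F_0$, which are chosen in Steps 3 and 4.

\emph{Step 1: the burst produced by the notch.} Set $t_0=b+h=\kappa/\nu+D-\kappa$. We claim that
\begin{equation}\label{tooth}
u_I(t)=m^{O(1)}pe^{-m}k(t-t_0),\qquad t\in\R,\quad2\leq m\leq3\kappa.
\end{equation}
Indeed, $k(t-h-s)\leq e^{\nu|s-b|}k(t-t_0)$, and (\ref{base}) gives
$$
\int_Ie^{\nu|s-b|}\psi(u(s))\,ds\leq he^{\nu h}\psi(\kappa^2)+\int_\R e^{\nu|r|}\psi(\max\{m,e^{|r|}\})\,dr\lesssim m^{\nu+1}e^{-m}.
$$
This is the upper bound. The minimum of $u$ on $I$ is attained within the distance $\ln m$ from $b$, hence far from the ends of $I$. Applying (\ref{low}) at this point, we get the lower bound.

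If $m>3\kappa$, the same computation gives the upper bound with $3\kappa$ in place of $m$. In all cases,
\begin{equation}\label{tooth2}
u_I(t)\lesssim pk(t-t_0)\leq\min\{e^{\nu t},e^{a-t}\}.
\end{equation}

\emph{Step 2: the next outbreak.} For $t\geq-\Delta$ we have
$$
u(t)=Ae^{-t}+u_I(t)+u_{[-\Delta,\infty)}(t)
$$
with a constant $A$. At $t=-\Delta$ the last two terms are $O(1)$ by (\ref{tooth2}) and (\ref{uE}), so $A\asymp1$. Hence $u(s)\gtrsim e^{-s}$ and $\int_{-\Delta}^\infty e^{-\nu s}\psi(u(s))\,ds\lesssim1$. It follows that
$$
u_{[-\Delta,\infty)}(t)\lesssim pe^{\nu(t-h)}=e^{\nu(t-a)}.
$$
Consequently, $u\asymp1$ on $[-1,0]$ and $u_{[-1,0]}(t)\asymp pk(t-h)$. We have proved that
\begin{equation}\label{three}
u(t)\asymp e^{-t}+u_I(t)+e^{\nu(t-a)},\qquad-\Delta\leq t\leq h.
\end{equation}
Together with Step 1, this gives the last assertion of the lemma.

By (\ref{tooth2}) and (\ref{three}), $u\asymp1$ also on $[a-1,a]$. Therefore
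$$
u(t)\gtrsim pk(t-h)+pk(t-h-a)=\min\{e^{\nu(t-a)},e^{h+\kappa-t}\}+\min\{e^{\nu(t-2a)},e^{T-t}\},
$$
and so
\begin{equation}\label{high}
u\geq\kappa^2\quad\mbox{on}\quad[a+\Delta,h+\kappa-\Delta]\cup[2a+\Delta,T-5\lambda/2].
\end{equation}
Set $E=[-\Delta,a+\Delta]$. Applying (\ref{uE}) to the intervals $[a+\Delta,h+\kappa-\Delta]$ and $[h+\kappa-\Delta,\infty)$, we obtain
\begin{equation}\label{rest}
0\leq u(t)-u_E(t)\lesssim1+e^{\nu(t-T+\Delta)},\qquad t\geq a.
\end{equation}
For $t\geq h+a+\Delta$ we have $u_E(t)=A'e^{-t}$, where, by (\ref{three}),
$$
A'\asymp pe^h\int_Ee^s\psi(u(s))\,ds\asymp pe^{h+a}=e^T.
$$
Hence $d'=\ln A'+o(1)=T+O(1)$ and $u(d'-\Delta)=(1+o(1))\kappa^3$.

The interval $I'$ associated with $d'$ lies in $[a+\Delta,T-5\lambda/2]$, and $b'=h+D+O(1)$. Both $h+\kappa$ and $2a$ differ from $h+D$ by at most $\lambda$. In view of (\ref{high}), it remains to study
$$
V(r):=u(h+D+r),\qquad|r|\leq2\Delta.
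$$
There is a constant $C_1$ such that $d'$ is a base point whenever $V(r)\geq C_1e^{|r|}$ for all these $r$.

\emph{Step 3: the case $m\geq m_-$.} Here $u_I\leq\kappa^Cp^{-\beta}\leq1$, so $\psi(u)\asymp u$ on $[0,a]$. Since $\nu(a-D)=D$, estimate (\ref{three}) yields
$$
V(r)\gtrsim p\int_0^{D+r}e^{s-D-r}e^{-s}ds+p\int_{D+r}^ae^{\nu(D+r-s)}e^{\nu(s-a)}ds\asymp F(e^{-r}+e^{\nu r}).
$$
Thus $d'$ is a base point if $F_0$ is large enough, and $m'\gtrsim F$.

If $m\geq3\kappa$, then $u_I\leq e^{-D}$. By (\ref{three}), $k(D-s)u(s)\lesssim e^{-D}$ on $E$. Hence (\ref{rest}) gives $V(0)\lesssim\kappa pe^{-D}+1\lesssim F$, which proves (i).

If $m=m_-$ and $|s-D|\leq2\Delta+1$, then $s-t_0=\kappa-\kappa/\nu+O(\lambda)$. By (\ref{tooth}),
$$
u_I(s)\geq\kappa^{-C}p^{-\beta-1+1/\nu}\geq\kappa^{-C}p^{\beta-1}.
$$
Integration over $[D+r-1,D+r]$ gives $V(r)\gtrsim\kappa^{-C}p^\beta$, which proves (ii).

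\emph{Step 4: the case $M\leq m\leq2\lambda$.} Now (\ref{tooth}) reads
$$
u_I(t)=m^{O(1)}\min\{e^{\nu(t-t_1)},e^{t_2-t}\},\qquad t_1=D-\kappa+\frac m\nu,\quad t_2=D+\frac\kappa\nu-m.
$$
Here $t_1$ and $a-t_2$ belong to $[0,3\lambda]$. Set $E_1=[-\Delta,t_1+\Delta]$ and $E_2=[t_2-\Delta,a+\Delta]$. Between these intervals $u\geq\kappa^2$. Furthermore,
\begin{equation}\label{ends}
\int_{E_1}e^s\psi(u(s))\,ds=m^{O(1)}e^{t_1},\qquad\int_{E_2}e^{-\nu s}\psi(u(s))\,ds=m^{O(1)}e^{-\nu t_2}.
\end{equation}
The upper bounds follow from $\psi(u)\lesssim\min\{1,u_I^{-\nu_0-1}\}$. For the lower bounds, note that by (\ref{three}) there is a constant $C_2$ such that $u\leq C_2$ at the points $\max\{0,t_1-C\ln m\}$ and $\min\{a,t_2+C\ln m\}$. Hence $u$ takes the value $C_2$ at a point of $E_1$ not smaller than $t_1-C\ln m$, and at a point of $E_2$ not larger than $t_2+C\ln m$. Since $|u'|\leq\nu u$, we have $\psi(u)\asymp1$ in the unit neighborhoods of these points. This proves (\ref{ends}).

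The point $D+r$ lies between $E_1$ and $E_2$. Therefore (\ref{rest}) and (\ref{ends}) give
$$
V(r)=m^{O(1)}\bigl(pe^{t_1-D-r}+pe^{\nu(D+r-t_2)}\bigr)=m^{O(1)}\bigl(e^{m/\nu-r}+e^{\nu(m+r)}\bigr).
$$
The larger of the two exponents is at least $m/\nu+|r|$, so $d'$ is a base point if $M$ is large enough. It is also at least $m$, with equality at $r=m/\nu-m\in[-2\lambda,0]$. This proves (iii). \qed
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S22}

We first construct the waves, by the usual contraction in a weighted norm, and find their first base point.

\begin{lem}\label{L2}
For each $F\in[1,\sqrt\lambda]$, equation (\ref{pe}) has a positive bounded solution $u$ with $u(-\infty)=0$, which depends continuously on $F$, uniformly on compact sets, and for which
$$
d_*=h+\kappa-\Delta+\ln u(h+\kappa-\Delta)
$$
is a base point of level at least $\kappa^2$.
\end{lem}

\begin{proof}
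On $[0,3\nu/4]$ the function $q$ is strictly decreasing and $q(z)\asymp pe^{-zh}$. Since $h=(1+2/\nu)\kappa+O(\lambda)$, the equation $q(\mu)=1$ has a unique root there. This root is continuous in $F$, and
$$
\mu=\frac\nu{\nu+2}+o(1),\qquad pe^{-\mu h}\asymp1,\qquad q(2\mu)\asymp\frac1p.
$$
Consider the complete metric space of continuous non-negative functions which are at a finite distance from $e^{\mu t}$ in the norm $\sup_te^{-2\mu t}|u(t)|$. On $\R_+$ we have $|\psi'|\leq1$ and $|\psi(x)-x|\leq x^2$. Hence $u\mapsto\cL\psi(u)$ is a contraction of this space with the constant $q(2\mu)$, and it moves $e^{\mu t}$ by at most $q(2\mu)$. Its fixed point is positive and bounded, and
\begin{equation}\label{edge}
|u(t)-e^{\mu t}|\lesssim p^{-1}e^{2\mu t},\qquad t\in\R.
\end{equation}
Continuity in $F$ follows from the Arzel\`a--Ascoli theorem, (\ref{edge}) and the uniqueness of the fixed point.

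By (\ref{edge}), $\psi(u(s))\asymp e^{\mu s}$ for $s\leq0$. Therefore $u(t)\gtrsim\min\{e^{\mu t},e^{h+\kappa-t}\}$ on $\R$. As $\mu\geq1/4$, we get
$$
u\geq\kappa^2\ \mbox{ on }[3\Delta,h+\kappa-5\lambda/2],\qquad\int_{-\infty}^{3\Delta}e^s\psi(u(s))\,ds\asymp1.
$$
In view of (\ref{uE}), $u(t)=Ae^{-t}+O(1)$ on $[h+3\Delta,h+\kappa]$ with $A\asymp e^{h+\kappa}$. Thus $d_*=h+\kappa+O(1)$, $u(d_*-\Delta)=(1+o(1))\kappa^3$, and $u\geq\kappa^2$ on $[d_*-\Delta-h,d_*-\Delta]$. \qed
\end{proof}

For this solution, put $d_{-4}=d_*$ and $d_{n+1}=d_n'$, and let $m_n$ be the minimum of $u$ on $[d_n-\Delta-h,d_n-\Delta]$. All $d_n$ and $m_n$ are continuous functions of $F$. With the constants of Lemma \ref{L1}, we may assume that $F_0\geq CM$. Set
$$
J_0=[m_-,3\kappa],\qquad J_1=[\lambda/2,2\lambda].
$$

Let $F$ run over $[F_0,\sqrt\lambda]$. By Lemma \ref{L1}(i), $d_{-3}$ is a base point and $m_{-3}\in[F/C,CF]\subset[M,2\lambda]$. By (iii), $d_{-2}$ is a base point. Its level is bounded independently of $p$ at $F=F_0$, and exceeds $2\lambda$ at $F=\sqrt\lambda$. Hence $m_{-2}$ maps some compact interval $\Lambda_{-2}$ of parameters onto $J_1$.

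Extend the given sequence by $\sigma_{-2}=1$, $\sigma_{-1}=0$. It remains admissible. Suppose that $d_n$ is a base point for all $F$ in a compact interval $\Lambda_n$, and that $m_n(\Lambda_n)=J_{\sigma_n}$. By Lemma \ref{L1}, $d_{n+1}$ is a base point for these $F$. Considering the parameters at which $m_n$ is an endpoint of $J_{\sigma_n}$, we find that
$$
m_{n+1}(\Lambda_n)\supset[C\sqrt\lambda,\kappa^2]\supset J_0\cup J_1\quad\mbox{if }\sigma_n=0,
$$
$$
m_{n+1}(\Lambda_n)\supset[\kappa^{2/3},\kappa^{3/2}]\supset J_0\quad\mbox{if }\sigma_n=1.
$$
In both cases $m_{n+1}$ maps a compact interval $\Lambda_{n+1}\subset\Lambda_n$ onto $J_{\sigma_{n+1}}$.

Take $F\in\bigcap\Lambda_n$. Then $m_n\in J_{\sigma_n}$ for all $n\geq0$. By Lemma \ref{L1}, $u$ follows $\sigma$ with $t_n=d_n+\kappa/\nu$, the step $T$ and the width $\kappa/(2\nu)$. Since $u(d_n-\Delta)\geq1$ and $u'\geq-u$, we also have $\liminf_{t\to+\infty}u(t)>0$. Thus $\phi(t)=u(t/\sqrt\nu)$ is a semi-wavefront profile which follows $\sigma$.

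As $J_0\cap J_1=\emptyset$, different sequences give different values of $F$, and hence different speeds. By (\ref{par}),
$$
c=\frac{\nu-1}{\sqrt\nu}=\frac{\kappa+2D}{\sqrt{(\tau-D)(\tau+\kappa+D)}},
$$
which yields the stated asymptotics.

Finally, there is a continuum of admissible sequences which contain every finite admissible word. For such a sequence, by the Arzel\`a--Ascoli theorem, each two-sided admissible sequence is followed by an element of $\omega(\phi)$, with the same step and width. By Lemma \ref{LE} in the Appendix, $\omega(\phi)$ has positive entropy. \qed

\begin{remark}\label{R1}
These waves are attracting in the weighted sense studied by Solar \cite{Sol}. Set $z=2\mu/\sqrt\nu$. Since $q(2\mu)<1$, the function $e^{z(x+ct)-\gamma t}$ is, for small $\gamma>0$, a supersolution of the linearization of (\ref{NBD}) at zero. The modulus of the difference of two non-negative solutions is a subsolution. In view of (\ref{edge}), the solution with the initial function $\min\{1,e^{z(x+ct)/2}\}$, $t\in[-\tau,0]$, therefore converges to $\phi(x+ct)$ uniformly on each half-line $x+ct\leq\mathrm{const}$.
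\end{remark}

\subsection{On a return map for the blowflies equation}\label{S23}

Two new features appear in equation (\ref{NB}). An outbreak now has $N$ notches, all of which must be controlled. In addition, solutions rise through the values of order one in a time of order $1/\kappa$. This is the content of Lemma \ref{LF} in the Appendix, and the branch corresponding to the symbol $1$ depends on it.

Assume the hypotheses of Theorem \ref{T2}. The symbols $T$, $I$, $J_0$, $J_1$ now receive new meanings. Set
$$
\varepsilon=\eta/10,\qquad\ell=\kappa^{2/3},\qquad T=2\tau+\kappa,\qquad I=[-\Delta-\tau,-\Delta],
$$
$$
J_0=[(1-\varepsilon)\kappa,(1+\varepsilon)\kappa],\quad J_1=[3\lambda/2,3\lambda],\quad B_0=J_0^N,\quad B_1=J_1\times J_0^{N-1}.
$$
For $j=1,\dots,N$, define the windows $W_j=[-j\kappa-j\ell,-j\kappa+j\ell]\subset I$, and put
$$
\tau_j=\tau-j\kappa,\qquad[\alpha_j,\beta_j]=\tau+W_j.
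$$
We also set $C_0=\ln(N+3)$, $\alpha_0=\tau-\lambda-C_0$ and $\beta_0=\tau_0=\tau$. Observe that $\eta\kappa\leq\tau_N\leq(1-\eta)\kappa$.

Let $\cR$ be the closed convex set of all non-negative $\rho\in L^1(I)$ such that
$$
\rho\leq e^{-\kappa^2/2}\ \mbox{ outside the windows},\qquad\rho\leq2\kappa\ \mbox{ on }W_j,\qquad\int_{W_j}\rho\geq e^{-2}.
$$
A \emph{datum} $x=(\rho,m)\in L^1(I)\times\R^N$ defines a function $g$ on $I$, equal to $e^{-m_j}\rho$ on $W_j$ and to $\rho$ outside the windows. It generates the solution $u$ of
$$
u'(t)=-u(t)+pg(t-\tau),\quad g(t)=\psi(u(t))\quad(t>-\Delta),\qquad u(-\Delta)=\kappa^3.
$$
This function solves (\ref{NB}) for $t>\tau-\Delta$. Put $v(t)=e^tu(t)$ and $U(t)=u(t+\tau)$. Then $v(-\Delta)=1$, $v'(t)=pe^tg(t-\tau)\geq0$ almost everywhere, and
\begin{equation}\label{U}
e^tU(t)=e^{-\tau}v(\tau-\Delta)+p\int_{-\Delta}^te^s\psi(u(s))\,ds,\qquad t\geq-\Delta.
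\end{equation}

Suppose that there is a unique $d\in[T-\ell,T+\ell]$ with $u(d-\Delta)=\kappa^3$. We then define $\cP x=(\rho',m')$ by
$$
m_j'=\min_{W_j}u(d+\cdot),\qquad\rho'=e^{m_j'}\psi(u(d+\cdot))\ \mbox{ on }W_j,
$$
and $\rho'=\psi(u(d+\cdot))$ outside the windows. By construction, the datum $\cP x$ generates the solution $u(d+\cdot)$.

\begin{lem}\label{L3}
Let $x\in\cR\times(B_0\cup B_1)$ and $y_j=\ln v(\beta_j)$, $1\leq j\leq N$. Then $0\leq v'\leq2/p$ on $[-\Delta,\alpha_N]$ and on each $[\beta_j,\alpha_{j-1}]$, and
\begin{equation}\label{y}
y_j=\tau_j+\kappa-m_j+O(\ell),\qquad U(t)\gtrsim pe^{-t}\quad(t\geq0).
\end{equation}
For each $j$ such that $m_j\in J_0$,
\begin{align}
U(t)&\geq p^{1-3\varepsilon}e^{\tau_j-t},&&t\geq\beta_j+1,\label{U1}\\
U(t)&\asymp\kappa pe^{y_j-t},&&\tau_j+\kappa/2\leq t\leq\alpha_{j-1}.\label{U2}
\end{align}
The lower bound in (\ref{U2}) holds also for $t>\alpha_{j-1}$.
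\end{lem}

\begin{proof}
For $t\leq\tau-\Delta$, the bound on $v'$ follows from the definition of $\cR$. If $s\in[-\Delta,-\lambda-C_0]$, then $v(s)\leq2$ and $u(s)\geq e^{-s}\geq(N+3)\kappa$. Hence $v'(s+\tau)=pe^\tau v(s)e^{-u(s)}\leq2/p$, which covers $[\tau-\Delta,\alpha_0]$.

The increment of $v$ on $[\alpha_j,\beta_j]$ equals
$$
pe^{\tau-m_j}\int_{W_j}e^s\rho(s)\,ds=\exp(\tau_j+\kappa-m_j+O(\ell)).
$$
Each increment is much larger than $1$ and than all the preceding ones. This gives the formula for $y_j$. Since $u\asymp1$ on $[-1,0]$, the second part of (\ref{y}) follows from (\ref{U}). Note also that the first term on the right of (\ref{U}) is at most $e^{C\ell}$.

Let $m_j\in J_0$. We claim that $\int_{\alpha_j}^{\beta_j+1}\psi(u)\geq p^{-2\varepsilon}$. We have $u(\alpha_j)<1$. If $u(\beta_j)\geq2$, then $u$ crosses $[1,2]$ on $[\alpha_j,\beta_j]$, where $u'\leq2\kappa p^\varepsilon$, and the claim follows. If $u(\beta_j)<2$, then $\psi(u)\gtrsim u(\beta_j)\geq p^{-\varepsilon}e^{-C\ell}$ on $[\beta_j,\beta_j+1]$, and the claim follows again. Now (\ref{U}) gives (\ref{U1}).

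Finally, $e^s\psi(u(s))=v(s)e^{-u(s)}$ does not exceed $2e^{y_j}$ on $[-\Delta,\alpha_{j-1}]$. It is comparable to $e^{y_j}$ on $[\tau_j+\kappa/4,\alpha_{j-1}]$, where $u\leq1$. This proves (\ref{U2}). The last assertion holds because $e^tU(t)$ is non-decreasing. \qed
\end{proof}

We say that $x$ is \emph{of type $0$} if $x\in\cR\times B_0$. It is \emph{of type $1$} if $x\in\cR\times B_1$ and $x=\cP x_0$ for some $x_0$ of type $0$.

\begin{lem}\label{L4}
Let $x$ be of type $0$ or $1$. Then $\cP x$ is defined, $d=T+o(\ell)$, and
\begin{itemize}
\item[(i)] $\ln m_j'=\kappa-m_j+O(\ell)$ whenever $m_j\in J_0$;
\item[(ii)] $\ln m_1'=m_1-\lambda+O(\ln\lambda)$ if $x$ is of type $1$;
\item[(iii)] $\rho'\in\cR$ if $m'\in B_0\cup B_1$;
\item[(iv)] for $|t-\tau+\kappa/2|\leq\kappa/5$, we have $u(t)\leq1$ for type $0$ and $u(t)\geq p^{1/4}$ for type $1$.
\end{itemize}
On these data, $\cP$ is continuous and has a relatively compact range.
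\end{lem}

\begin{proof}
Assertion (iv) follows from (\ref{y}), because $u(t)=(1+o(1))e^{y_1-t}$ on $[\beta_1,\alpha_0]$.

\emph{Step 1: the last hump for type $0$.} Apply Lemma \ref{LF} with $s_0=-\Delta$ and $s_*=-\lambda+o(1)$. Its hypotheses hold by Lemma \ref{L3}, since $e^{s_0}U(s_0)\asymp e^{y_1-\tau}\leq p^{-1/2}$. We obtain $\int_{\tau-\Delta}^te^s\psi(u(s))\,ds\asymp e^\tau\kappa^{-2}$ for $t\in[\tau-\lambda+3,\tau]$. By (\ref{U}) and (\ref{U2}),
\begin{equation}\label{hump}
U(t)\asymp p\kappa^{-2}e^{\tau-t},\qquad\tau-\lambda+3\leq t\leq\tau.
\end{equation}
In particular, $\ln v(2\tau)=T-2\lambda+O(1)$.

\emph{Step 2: the return for type $0$.} By (\ref{y}) and by (\ref{U1}) with $j=N$, we have $U\geq\kappa^2$ on $[0,(1+\varepsilon)\kappa]$. Hence $0\leq v'\leq1$ on $[2\tau,T+\varepsilon\kappa]$, and $u$ is strictly decreasing there. So $d$ exists and is unique, $d=\ln v(2\tau)+o(1)$, and $U\geq\kappa^3$ on $[\tau,d-\tau-\Delta]$.

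The number $m_j'$ is the minimum of $U$ on $W_j':=d-\tau+W_j$. This interval has the center $\tau_{j-1}+o(\ell)$ and the half-length $j\ell$. It therefore contains $[\alpha_{j-1}-2\Delta,\beta_{j-1}+1]$. Now Lemma \ref{L3} gives
$$
\ln m_j'=\kappa+y_j-\tau_{j-1}+O(\ell)=\kappa-m_j+O(\ell),
$$
which is (i).

Suppose that $m'\in B_0\cup B_1$. Then $U(\alpha_{j-1})\geq1$, so (\ref{U2}) shows that
\begin{equation}\label{flank}
U\geq\kappa^2\quad\mbox{on}\quad[\tau_j+\kappa/2,\alpha_{j-1}-2\Delta].
\end{equation}
By (\ref{y}) and (\ref{U1}), the same inequality holds on $[0,\beta_N+1]$ and on each $[\beta_j+1,\tau_j+\kappa/2]$. Thus $u(d+\cdot)\geq\kappa^2$ on $I$ outside the windows. On $W_j$ we have $\rho'\leq m_j'\leq2\kappa$. Finally, apply (\ref{low}) at a point where the minimum $m_j'$ is attained. The interval of integration lies in the window, because $u\leq m_j'+2<\kappa^2$ on it. Hence $\int_{W_j}\rho'\geq e^{-2}$, and (iii) is proved.

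\emph{Step 3: the notch of a datum of type $1$.} Let $x=\cP x_0$ and write $m=m_1\in J_1$. Now $u$ is defined on $I$ as well, being a translate of the solution generated by $x_0$, and $g=\psi(u)$ there.

For the solution generated by $x_0$, formulas (\ref{U}) and (\ref{U2}) show that the logarithmic derivative of $e^tU(t)$ is $O(1/\kappa)$ on $[\tau_1+\kappa/2,\alpha_0]$. Its return time is $T-2\lambda+O(1)$. After the translation, this fact and (\ref{hump}) give a point $b=-\kappa+\lambda+O(1)$ such that
$$
0\leq v'/v\leq C/\kappa\ \mbox{ on }[-\kappa-\ell,b],\qquad u\geq\kappa^2\ \mbox{ on }[b+C,-\kappa+\ell].
$$
So the minimum $m$ is attained in $[b,b+C]$. As $v$ is non-decreasing, $u(b)\asymp m$, and hence $u(s)\asymp me^{b-s}$ on $[-\kappa-\ell,b]$.

The inequality $\psi(u)\leq\psi(m)$ and (\ref{low}) give $\int_{W_1}e^s\psi(u(s))\,ds=\lambda^{O(1)}e^{b-m}$. Therefore
\begin{equation}\label{y1}
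y_1=\tau+\lambda-m+O(\ln\lambda).
\end{equation}
Next, apply Lemma \ref{LF} with $s_0=-\kappa-\ell$ and $s_*=-\kappa+O(\ln\lambda)$. This is possible because $v(\alpha_1)\lesssim p^{-\eta}e^{\tau_1}$ by Lemma \ref{L3}, so that $e^{s_0-s_*}U(s_0)\leq\lambda^Cp^{-\eta}$. We get
$$
\int_{\alpha_1}^{\beta_1}e^s\psi(u(s))\,ds\asymp e^{\tau+s_*}/\kappa.
$$
The remaining terms of (\ref{U}) at $t=\beta_1$ are $O(\kappa p^{-\eta}e^\tau)$. Hence
\begin{equation}\label{z}
z:=\beta_1+\ln U(\beta_1)=\tau-\lambda+O(\ln\lambda),\qquad U(t)\geq e^{z-t}\quad(t\geq\beta_1).
\end{equation}
In particular, (\ref{U1}) holds for $j=1$ too.

\emph{Step 4: the return for type $1$.} On $[\beta_1,\alpha_0]$ we have $e^{y_1-t}\leq u(t)\leq(1+o(1))e^{y_1-t}$. By (\ref{y1}) and $m\geq3\lambda/2$, the point $y_1-3\lambda/5$ belongs to this interval. Using (\ref{low}) at this point and $\psi\leq1$ elsewhere, we deduce from (\ref{U}) that $\ln U(\tau)=\kappa+O(\kappa^{3/5})$. Thus
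$$
\ln v(2\tau)=T+o(\ell).
$$
The arguments of Step 2 now apply. They give the return time $d$, and they give (i) and (\ref{flank}) for $j\geq2$.

It remains to consider $j=1$. Put $t_1=y_1-\lambda=\tau-m+O(\ln\lambda)$. On $[\beta_1,t_1-C_0]$ we have $u\geq(N+3)\kappa$, so this interval contributes at most $1$ to (\ref{U}). Therefore
$$
U(t_1-C_0)\asymp e^{z-t_1}=\lambda^{O(1)}e^{m-\lambda}.
$$
By (\ref{z}), $U\gtrsim e^{z-t_1}$ on $[\beta_1,t_1+2]$. On $[t_1+1,t_1+2]$ we have $1\leq u\leq\kappa/2$, whence $U(t)\gtrsim\sqrt p\,e^{t_1-t}$ for $t\geq t_1+2$. These three estimates prove (ii).

Since $z\geq t_1$, (\ref{z}) also gives $U\geq\kappa^2$ on $[\beta_1,t_1-2\lambda]$. As $t_1-2\lambda\geq\alpha_0-2\Delta$, this includes (\ref{flank}) for $j=1$. So (iii) follows as in Step 2.

\emph{Step 5: continuity and compactness.} The solution $u$ depends continuously on $x$, uniformly on compact intervals. It is strictly decreasing near $d-\Delta$, so $d$ and $\cP$ are continuous. For fixed $p$, the solutions are uniformly bounded and uniformly Lipschitz on $[-\Delta,2T]$. This gives the compactness. \qed
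\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S24}

Let $\sigma$ be admissible and $P$-periodic, $P\in\N$. We may assume that $\sigma_0=0$. Write $\cP^nx=(\rho^n(x),m^n(x))$ and define
$$
X_0=\cR\times B_0,\qquad X_{n+1}=\{x\in X_n:\ m^{n+1}(x)\in B_{\sigma_{n+1}}\}.
$$
By induction and Lemma \ref{L4}, $\cP^nx$ is of type $\sigma_n$ for $x\in X_n$. So $\cP^{n+1}$ is defined and continuous on the closed set $X_n$. Define $G_n\subset X_n$ in the same way, using the interiors of the boxes. These sets are open in $\cR\times\R^N$.

Lemma \ref{L4} gives the following \emph{exit property}:
$$
m_j=\min J_0\ \Rightarrow\ m_j'>2\kappa,\qquad m_j=\max J_0\ \Rightarrow\ m_j'<1,
$$
$$
m_1=\min J_1\ \Rightarrow\ m_1'<\kappa/2,\qquad m_1=\max J_1\ \Rightarrow\ m_1'>2\kappa.
$$
As $\sigma$ is admissible, $m^n(x)\in\partial B_{\sigma_n}$ implies $m^{n+1}(x)\notin B_{\sigma_{n+1}}$. Hence $X_{n+1}\subset G_n$, and $m^n(x)\in\partial B_{\sigma_n}$ for every $x\in\partial G_n$.

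Fix $\rho_*\in\cR$. Set $G_n^*=\{m:(\rho_*,m)\in G_n\}$, regard $m^n(\rho_*,\cdot)$ as a map of this set, and let $e_n$ be the center of $B_{\sigma_n}$. Let $S_n$ be the diagonal matrix with the entry $-1$ for each factor $J_0$ of $B_{\sigma_n}$ and $+1$ for the factor $J_1$.

By the exit property, at each point of $\partial G_n^*$ the vectors $m^{n+1}-e_{n+1}$ and $S_n(m^n-e_n)$ have a coordinate in which both are non-zero and of the same sign. So the linear homotopy between them does not vanish there. By homotopy and excision, the Brouwer degrees satisfy
$$
\deg(m^{n+1},G_{n+1}^*,e_{n+1})=\deg(m^{n+1},G_n^*,e_{n+1})=\pm\deg(m^n,G_n^*,e_n).
$$
Since $m^0$ is the identity, all these degrees are $\pm1$.

By the Dugundji theorem \cite{GD}, there is a continuous retraction $r:L^1(I)\to\cR$. Consider the compact homotopy
$$
H_\theta(x)=\bigl((1-\theta)r(\rho^P(x))+\theta\rho_*,\ m^P(x)\bigr),\qquad x\in\overline G_{P-1},\quad\theta\in[0,1],
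$$
with values in the closed convex set $\cR\times\R^N$. It has no fixed points on $\partial G_{P-1}$, because there $m\in B_0$ and $m^P\notin B_0$. Therefore the fixed point index \cite{GD} of $H_0$ on $G_{P-1}$ equals that of $H_1$, which is
$$
\deg(\mathrm{id}-m^P,G_{P-1}^*,0)=\deg(e_P-m^P,G_{P-1}^*,0)=\pm1.
$$
The first equality is obtained by moving $m$ linearly to $e_P$ inside $B_0$.

Thus $H_0$ has a fixed point $x$. For it, $m^P(x)\in B_0$, so $\rho^P(x)\in\cR$ by Lemma \ref{L4}(iii). Hence $\cP^Px=x$, and $x$ generates a positive periodic solution of (\ref{NB}). By Lemma \ref{L4}, it follows $\sigma$ with the step $T$ and the width $\kappa/5$.

An arbitrary two-sided admissible sequence is a pointwise limit of periodic admissible ones. Normalize the corresponding periodic solutions by $t_0=0$ in Definition \ref{D1}. A subsequence converges locally uniformly to a bounded solution which follows the given sequence. The limit is positive, since it takes the value $\kappa^3$ in every interval of length $2T$ and satisfies $u'\geq-u$.

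Lemma \ref{LE} now gives the entropy bound for the closure of the union of the periodic orbits found above, and hence for the global attractor. A finite union of periodic orbits has zero entropy, so there are infinitely many of them. \qed

\subsection{Proof of Theorem \ref{T3}}\label{S25}

We treat both equations at once. A profile is rescaled to a solution $u$ of (\ref{pe}). Equation (\ref{NB}) corresponds to $\nu=\infty$, $h=\tau$ and $k(t)=0$ for $t<0$. If its solution is given only for $t\geq-\tau$, we replace $\psi(u(s))$ by $u(0)/p$ for $s<-\tau$. Then the integral equation and the bounds stated at the beginning of this section hold for all large $t$.

\emph{Step 1: two cases.} The number $m=\liminf_{t\to+\infty}u(t)$ is positive, by Proposition \ref{PQ}(a) or by the definition of a semi-wavefront. Suppose that $m>1$. Then $u$ eventually stays in a closed half-line on which $\psi'<0$. We can change $\psi$ outside this half-line so that $\psi'<0$ on $\R$. The only equilibrium is then $\kappa$, and the required alternative is Proposition \ref{PQ}(c).

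From now on, let $m\leq1$. There is $\tilde u\in\omega(u)$ with $\tilde u\geq m=\tilde u(0)$. The equation at $t=0$ gives $p\psi(\tilde u(-h))\leq m$. Since $p\psi(x)>x$ on $(0,\kappa)$, this forces $\tilde u(-h)\geq\kappa$. As $\tilde u'\geq-\tilde u$, we conclude that
$$
\limsup_{t\to+\infty}u(t)\geq\kappa,\qquad\lambda\leq h\leq(1-\eta)\kappa.
$$

The equation $q(z)=1$ has a root in $(0,\nu)$. This is clear for $\nu=\infty$, and it is Proposition \ref{PQ}(b) otherwise. The smallest root satisfies $z\leq2\kappa$, since either $\nu\leq2\kappa$ or $q(\kappa)<1<q(0)$. Moreover, $\nu h\geq\kappa$, because for finite $\nu$
$$
pe^{-\nu h}=\frac{1+z}\nu(\nu-z)e^{-(\nu-z)h}\leq\frac2{eh}\leq1.
$$

\emph{Step 2: each dip is followed by a restart.} Set $\varepsilon=\eta/4$, $H=p^\varepsilon$ and $A(t)=u_{(-\infty,t-h]}(t)$. Then $A\leq u$ and
\begin{equation}\label{A}
-A(t)\leq A'(t)\leq-A(t)+p\psi(u(t-h)).
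\end{equation}
Call $s$ a \emph{dip} if $u(s)=\varepsilon\kappa$ and $u\geq\varepsilon\kappa$ on $[s-1,s]$. Call $t$ a \emph{restart} if $A(t)=H$ and $u\geq H$ on $[t-h,t]$. There are arbitrarily large dips, since $u$ repeatedly descends from $3\kappa/4$ to $\varepsilon\kappa$, and each descent takes more than one unit of time.

Let $s$ be a large dip. By (\ref{low}), $A(s+h)\gtrsim p^{1-\varepsilon}$. Since $h\leq(1-4\varepsilon)\kappa$, (\ref{A}) gives $A>H$ on $[s+h,s+2h+\varepsilon\kappa]$. From the moment $s+2h$ until $A$ reaches the value $H$, we have $u(t-h)\geq H$ and so $A'\leq1-A\leq-1$. Thus the first $t>s+h$ with $A(t)=H$ is a restart, and
\begin{equation}\label{R}
s+2h+\varepsilon\kappa\leq t\leq s+2h+\kappa,\qquad A'\leq-1\ \mbox{ on }[s+2h,t].
\end{equation}

\emph{Step 3: each restart is followed by a dip.} Translate a restart to $0$. Then
\begin{equation}\label{rep}
u(t)=He^{-t}+u_{[-h,\infty)}(t),\qquad t\geq0.
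\end{equation}
Put $s_0=\ln(H/(2\kappa))$ and $K=\ln(4/\varepsilon)$. We have $u\geq2\kappa$ on $[-h,s_0]$. If $u>\varepsilon\kappa$ on the whole of $[s_0,s_0+K]$, then (\ref{uE}) and (\ref{rep}) give
$$
u(s_0+K)\leq\varepsilon\kappa/2+p\psi(2\kappa)+pe^{\nu(K-h)}\psi(\varepsilon\kappa)+pe^{-\nu h}<\varepsilon\kappa,
$$
a contradiction. Here we used $pe^{\nu(K-h)}\leq p^{K/h}\leq p^{K/\lambda}$. So the first dip after $0$ lies in $[s_0,s_0+K]$.

Steps 2 and 3 produce restarts $t_n\to+\infty$. Set $u_n=u(t_n+\cdot)$, $A_n=A(t_n+\cdot)$ and $R_n=t_{n+1}-t_n$. By (\ref{R}), with $R_*=s_0+K+2h$,
\begin{equation}\label{Rn}
R_*<R_n\leq4\kappa,\qquad A_n(R_n)=H,\qquad A_n'\leq-1\ \mbox{ on }[R_*,R_n].
\end{equation}

\emph{Step 4: contraction.} Let $w=|u_{n+1}-u_n|$ and $\delta_n=\max_{[-h,0]}w$. We have $|\psi'|\leq1$ on $\R_+$ and $|\psi'|\leq e^{-H/2}$ on $[H,\infty)$. By (\ref{rep}) and the analogous formula for $A$, both $w$ and $|A_{n+1}-A_n|$ are bounded on $\R_+$ by
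$$
G:=\cL\bigl(S_0e^{z\cdot}1_{(-\infty,0]}+w1_{(0,\infty)}\bigr),\qquad S_0=e^{zh-H/2}\delta_n.
$$
As $w$ is bounded, $S=\max_{t\geq0}e^{-zt}w(t)$ is attained. If $S>S_0$, then $w(t)\leq G(t)<Sq(z)e^{zt}=Se^{zt}$ for all $t\geq0$, which is impossible. Hence $S\leq S_0$, and
$$
G(t)\leq S_0e^{zt}\leq\gamma\delta_n\ \mbox{ on }[0,4\kappa],\qquad\gamma:=e^{10\kappa^2-H/2}.
$$
By (\ref{Rn}), $|R_{n+1}-R_n|\leq\gamma\delta_n$. Since $u_{n+1}=u_n(R_n+\cdot)$ and $|u'|\leq p$, it follows that
$$
\delta_{n+1}\leq(1+p)\gamma\delta_n\leq\delta_n/2.
$$
Therefore $R_n$ converges to some $R>0$, and $u_n$ converges uniformly on $[0,4\kappa]$. The relation $u_{n+1}=u_n(R_n+\cdot)$ shows that $u_n$ converges locally uniformly on $\R$ to an $R$-periodic solution. Its orbit is $\omega(u)$.

We have proved the alternative. It implies that every recurrent point of $\omega(u)$, or of the global attractor of (\ref{NB}), is stationary or periodic. By the Poincar\'e recurrence theorem and the variational principle, these sets have zero entropy. \qed

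\section{Appendix}

The following known facts were used in Subsection \ref{S25}. Part (a) is \cite[Theorem 2.4]{BBI}, and part (b) follows from \cite[Theorem 1]{TAT}. Part (c) is the Poincar\'e--Bendixson theorem \cite[Theorem 2.1]{MPS}. For finite $\nu$, it is applied to the monotone cyclic feedback system
$$
x_0'=-x_0+x_1,\qquad x_1'=\nu x_1-\nu f(x_0(t-h)).
$$

\begin{proposition}\label{PQ}
Let $p>1$.
\begin{itemize}
\item[(a)] Every positive solution of (\ref{NB}) satisfies $\liminf_{t\to+\infty}u(t)>0$.
\item[(b)] If (\ref{NBD}) has a semi-wavefront with the speed $c$, then the equation $z^2-cz-1+pe^{-zc\tau}=0$ has a positive root.
\item[(c)] Replace $p\psi$ in (\ref{NB}) or (\ref{pe}) by a function $f\in C^1(\R)$ with $f'<0$ and $f(\kappa)=\kappa$. Let $u$ be a solution which is bounded on $\R_+$ together with its derivative. Then either $\omega(u)$ is a single periodic orbit, or each element of $\omega(u)$ converges to $\kappa$ at $\pm\infty$.
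\end{itemize}
\end{proposition}

In the next lemma, some care is needed because the points $t_n$ of two different functions can drift apart.

\begin{lem}\label{LE}
Let $p\geq16$, and let $\mathcal K\subset C(\R)$ be translation invariant and compact in the topology of locally uniform convergence. Suppose that each two-sided admissible sequence is followed by an element of $\mathcal K$, with a fixed step $T$ and a fixed width $w$. Then the entropy of $\mathcal K$ is at least $2/(5T)$.
\end{lem}

\begin{proof}
There are at least $\varphi^{25n}$ admissible words $\sigma_0\dots\sigma_{25n}$, where $\varphi=(1+\sqrt5)/2$. For each word choose an element of $\mathcal K$ which follows it with $t_0=0$. The integers
$$
i_j=\lfloor4(t_{25j}-25jT)/w\rfloor,\qquad0\leq j\leq n,
$$
satisfy $i_0=0$ and $|i_{j+1}-i_j|\leq1$. So at least $\varphi^{25n}3^{-n}$ of the chosen functions share the same sequence $(i_j)$.

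For two of these, $u$ and $\tilde u$, we have $|t_i-\tilde t_i|\leq w/4+w/2$ for all $0\leq i\leq25n$. Their words differ at some place $i$. Then $|u(t_i)-\tilde u(t_i)|\geq1$, with $0\leq t_i\leq26nT$. Hence the entropy is at least $(25\ln\varphi-\ln3)/(26T)>2/(5T)$. \qed
\end{proof}

\begin{lem}\label{LF}
Let $U'=-U+p\psi(u)$ for $s\geq s_0$, where $u\geq0$. Suppose that $-u\leq u'\leq-u/2$ on $[s_0,s_1]$ and that
$$
u(s_0)\geq\kappa^2,\qquad u(s_*)=\kappa,\qquad u(s_1)=\kappa/2,\qquad s_0<s_*<s_1.
$$
If $s_*-s_0\leq\kappa$ and $0\leq U(s_0)\leq\kappa^{-2}e^{s_*-s_0}$, then
$$
\int_{s_0}^te^s\psi(U(s))\,ds\asymp\frac{e^{s_*}}\kappa,\qquad s_*+2\leq t\leq s_*+\kappa/4.
$$
\end{lem}

\begin{proof}
Note that $\ln2\leq s_1-s_*\leq2\ln2$. On $[s_0,s_1]$ we have $\psi(u)\leq2(e^{-u})'$, so the variation of constants formula gives
$$
U(s)\leq\kappa^{-2}e^{s_*-s}+2e^{\kappa-u(s)}.
$$
For $s\leq s_*$ we have $u(s)\geq\kappa+\kappa(s_*-s)/2$. Since $\psi(U)\leq U$, the integral over $[s_0,s_*]$ is at most $5e^{s_*}/\kappa$.

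On $[s_*,s_1]$, the above bound and (\ref{low}) show that $U(s)\asymp e^{\kappa-u(s)}$. There
$$
\kappa(s-s_*)/4\leq\kappa-u(s)\leq\kappa(s-s_*).
$$
Hence $\psi(U)\asymp1$ on $[s_*,s_*+1/\kappa]$, while $\psi(U)\leq1/U\lesssim e^{-\kappa(s-s_*)/4}$ on $[s_*,s_1]$. So the integral over $[s_*,s_1]$ is comparable to $e^{s_*}/\kappa$.

Finally, $U(s_1)\asymp\sqrt p$ and $U'\geq-U$. Thus $U\gtrsim p^{1/4}$ on $[s_1,s_*+\kappa/4]$, and the contribution of this interval is negligible. \qed
\end{proof}

\end{document}
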